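# Coalgebraic Trace Semantics for Parity Automata with Nondeterminism and Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urabe, Shimizu and Hasuo describe the language of a parity tree automaton by nested least and greatest fixed points. They compare this description with the definition by runs for nondeterministic automata, and separately for probabilistic automata with countably many states. We extend the coincidence to probabilistic automata on arbitrary measurable spaces and to automata with both kinds of branching, and we determine exactly when it holds. For probabilistic automata it always holds among universally measurable kernels. Among measurable kernels it holds for all automata precisely in the word and Büchi cases. With both kinds of branching, the nested fixed point is the closed set of tree distributions that schedulers achieve. This is a theorem of ZFC for discrete distributions, and for word or Büchi automata on standard Borel spaces. For Borel tree automata with three or more priorities it is equivalent to the Lebesgue measurability of all $\mathbf\Delta^1_2$ sets.

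## 1 Introduction

**Parity Automata as Equational Systems.** Without an acceptance condition, the infinite traces of a coalgebra form a greatest fixed point in a Kleisli category [3, 8]. Urabe, Shimizu and Hasuo [22] accommodate the parity condition by splitting the state space according to priority. Each part contributes one equation, solved as a least fixed point for odd priorities and as a greatest one for even priorities. Their two *coincidence theorems* identify the solution with the language defined by runs. One is for nondeterministic tree automata [22, Thm. 4.6]. The other is for probabilistic tree automata with countably many states and letters [22, Thm. 5.11].

**Continuous States and Mixed Branching.** Later work in this line treats countable probabilistic automata [21] and automata weighted in a semiring [4, 5]. Continuous state spaces are covered in [3, 12], but with no acceptance condition. The coalgebraic theories that combine nondeterminism with probability [1, 9] concern finite traces.

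The closest result on the combination is due to Mio [15]: on countable systems, the values of branching stochastic parity games are nested fixed points in $[0,1]^X$. His proof uses Martin's axiom, which Gogacz, Michalewski, Mio and Skrzypczak [7] removed. For finite branching processes see also [2]. Mio's theorem allows two players and computes one number per state. We have one player and compute the whole set of achievable measures on trees, also on uncountable state spaces.

**Contributions.** The table shows when the equational system has the language as its solution, for every automaton of the given kind. *Mixed* means both nondeterministic and probabilistic. Let (M) be the statement that every $\mathbf\Delta^1_2$ subset of $[0,1]$ is Lebesgue measurable.

| Automata | State space | Words, or Büchi | Trees, $\ge3$ priorities | Thm. |
|---|---|---|---|---|
| probabilistic, universally measurable kernels | any measurable space | yes | yes | 4.4 |
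| probabilistic, measurable kernels | any measurable space | yes | no | 4.6 |
| mixed, discrete distributions | any set | yes | yes | 5.7 |
| mixed, Borel transitions | standard Borel | yes | if and only if (M) | 5.7, 5.8 |

The entry "no" corrects [22, Thm. 5.4], which asserts that a solution among measurable kernels always exists. The underlying problem is that the set of accepting runs need not be Borel, contrary to [22, Lem. 5.8]. The countable coincidence theorem remains true when that set is measured in the completion, and it is then a special case of Thm. 4.4. Our proofs do not use the results of [22].

Several techniques are borrowed.

- Unfolding one fixed point at a time, with summable errors over independent subtrees, follows [15].
- The exhaustion argument in Lem. 4.3 is classical for coanalytic sets; compare [7].
- Resolutions of nondeterminism are standard [1, 19].
- Using a Borel space of strategies goes back to gambling theory [20]. There Maitra, Purves and Sudderth [13] found a precedent for Thm. 5.8: measurability of certain optimal return functions is equivalent to that of all $\mathbf\Sigma^1_2$ sets.

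**Organization of the Paper.** §2 fixes notation, and §3 defines the automata and their equations. The probabilistic case is in §4 and the mixed case in §5. Five lemmas are proved in the appendix.

**Future Work.** Our one-step operator for mixed automata is defined by relation lifting. We do not derive it from a monad and a distributive law, and an axiomatic account would be of interest. We also leave open the addition of a second, adversarial player.

## 2 Preliminaries

### 2.1 Trees and Measures

Fix a standard Borel alphabet $\Sigma$ with a Borel arity map, and let $\Sigma_m$ be the set of $m$-ary letters. Put $FY=\coprod_m\Sigma_m\times Y^m$. Every standard Borel polynomial functor of [22] has this form up to isomorphism. The final $F$-coalgebra is the standard Borel space $Z$ of finite and infinite $\Sigma$-trees.

Priorities range over $\{1,\dots,n\}$. We call $(\Sigma,n)$ *tame* if $n\le2$ or all letters have arity at most $1$. These are the Büchi case and the word case.

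Let $\mathcal GS$ be the space of subprobability measures on $S$, ordered setwise. For $\xi_1,\dots,\xi_m\in\mathcal GZ$, let $\sigma(\xi_1,\dots,\xi_m)$ be the image of their product measure under $(z_1,\dots,z_m)\mapsto\sigma(z_1,\dots,z_m)$. Define
$$d(\xi,\xi')=\sup_B\,\bigl(\xi(B)-\xi'(B)\bigr).$$
This function satisfies the triangle inequality and vanishes exactly when $\xi\le\xi'$. The supremum may be taken over any algebra generating the Borel sets, so $d$ is Borel.

For $S\subseteq\mathcal GZ$ let
$$\operatorname{cl}S=\{\xi\mid \inf\nolimits_{\xi'\in S\cup\{0\}}d(\xi,\xi')=0\}.$$
We call $S$ *closed* if $S=\operatorname{cl}S$. A closed set contains $0$, is downward closed, and contains the suprema of its increasing sequences. Taking the closure of a nonempty set does not change the supremum of $\int f\,d\xi$ for any bounded measurable $f\ge0$.

### 2.2 Universal Measurability

A set is *universally measurable* (u.m.) if it is measurable for the completion of every finite measure. A map is u.m. if preimages of measurable sets are u.m. Such maps compose. Replacing a σ-algebra by its u.m. sets makes u.m. maps measurable and creates no new u.m. sets.

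If $e\colon Y\to\mathcal GS$ and $f\colon S\to[0,1]$ are u.m., then so is $y\mapsto\int f\,de(y)$. Indeed, given a finite measure $m$ on $Y$, squeeze $f$ between measurable functions that agree almost everywhere for $\int e\,dm$.

Let $\mathcal N=\mathbb N^{\mathbb N}$. The $\mathbf\Sigma^1_2$ sets are the projections of coanalytic sets, and a set is $\mathbf\Delta^1_2$ if both it and its complement are $\mathbf\Sigma^1_2$. Analytic sets and $\mathbf\Sigma^1_2$ sets are each closed under countable unions, countable intersections and Borel preimages. We use the following facts about standard Borel spaces [11].

- **(K1)** Coanalytic sets are u.m. Each is a Borel preimage of the set of well-founded trees on $\mathbb N$, which is not Borel.
- **(K2)** If $K$ is Borel (resp. coanalytic), so is the set of pairs $(P,r)$ with $P$ a probability measure and $P(K)\ge r$ [11, 29.26].
- **(K3)** A Borel relation contains the graph of a u.m. function with the same domain [11, 18.1]. A coanalytic relation contains a coanalytic graph of a function with the same domain [11, 36.14].

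By the isomorphism theorem for measures [11, 17.41], (M) implies that the $\mathbf\Delta^1_2$ subsets of every standard Borel space are u.m. Statement (M) fails under $V=L$ [10] and follows from Martin's axiom with the negation of the continuum hypothesis [14].

### 2.3 Equational Systems

Let $X=X_1+\dots+X_n$ and $X_{>i}=X_{i+1}+\dots+X_n$. Suppose each variable $u_i$ ranges over a poset of maps on $X_i$. We identify tuples with maps on $X$ and write $h\sqcup g$ for the union of maps with disjoint domains. A monotone operator $\Phi$ on tuples gives the system
$$u_i=_{\eta_i}\Phi(u_1\sqcup\dots\sqcup u_n)|_{X_i}\qquad(1\le i\le n),\tag{1}$$
where $\eta_i=\mu$ (least) for odd $i$ and $\eta_i=\nu$ (greatest) for even $i$.

As in [22], it is solved from $u_1$ upwards. For parameters $g$ on $X_{>i}$, define *interim solutions* by $S_0(g)=g$ and $S_i(g)=S_{i-1}(\ell\sqcup g)$. Here $\ell$ is the $\eta_i$-fixed point of
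$$h\longmapsto\Phi\bigl(S_{i-1}(h\sqcup g)\bigr)|_{X_i}.\tag{2}$$
If all these fixed points exist, the *solution* is $S_n(\emptyset)$. It is a fixed point of $\Phi$.

## 3 Modeling of Parity Automata and Their Trace Semantics

To treat parameters as parts of an automaton, we let a transition output a finished tree. Accordingly put $EY=FY+Z$, and regard $\mathcal GZ$ as a subset of $\mathcal GEY$. For $\theta\in\mathcal GEY$ and a u.m. kernel $k\colon Y\to\mathcal GZ$, define
$$\theta\bullet k=\theta|_Z+\int_{FY}\sigma\bigl(k(y_1),\dots,k(y_m)\bigr)\,d\theta(\sigma,y_1,\dots,y_m).$$

### 3.1 Probabilistic Automata

**Definition 3.1.** A *probabilistic automaton* $\mathcal Y=(Y,e,\Omega)$ consists of a measurable space $Y$, a u.m. map $e\colon Y\to\mathcal GEY$, and a measurable priority map $\Omega\colon Y\to\{1,\dots,n\}$. We put $Y_i=\Omega^{-1}(i)$. A state $y$ is an *exit* if $e(y)\in\mathcal GZ$.

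A *run* from $y$ is a random tree whose nodes $w\in\mathbb N^*$ carry states $y_w$, with $y$ at the root. Level by level, each node draws independently from $e(y_w)$.

- An outcome $(\sigma,y_1,\dots,y_m)$ creates children $w1,\dots,wm$ with these states.
- An outcome $z\in Z$ makes $w$ a leaf with the tree $z$ attached.
- With the missing probability, $w$ *fails*.

The Ionescu-Tulcea theorem gives the law $P_y$ of the run. A run $\rho$ without failure has an output $\operatorname{out}(\rho)\in Z$. It is *accepting* if moreover, on every infinite branch, the largest priority occurring infinitely often is even.

The set $\mathrm{Acc}$ of accepting runs is the preimage of a coanalytic set under the map that replaces states by priorities. Hence it is u.m., and the *language*
$$L(\mathcal Y)(y)(B)=P_y(\mathrm{Acc}\cap\operatorname{out}^{-1}B)$$
is a u.m. kernel $Y\to\mathcal GZ$. A u.m. coalgebra homomorphism that preserves priorities maps run laws to run laws, so it preserves languages.

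**Lemma 3.2.** *If $(\Sigma,n)$ is tame, then $\mathrm{Acc}$ is measurable.*

*Proof.* For words there is only one branch. For $n\le2$, König's lemma turns the condition on branches into the following: for each node there is $j$ such that every downward path of $j$ nodes starting there meets priority $2$. ∎

The *equational system of $\mathcal Y$* is (1) for the operator $\Phi_e(k)(y)=e(y)\bullet k$.

**Remark 3.3.** When $e$ takes values in $\mathcal GFY$, this is the Kleisli operator $J\zeta^{-1}\odot\overline Fk\odot e$ of [22, Def. 3.5]. The cylinder weights in [22, Def. 5.9] are the $P_y$-probabilities that the cylinder occurs and nothing fails. So for countable automata $L$ is the language defined there. We omit initial distributions, which are handled by integration.

### 3.2 Mixed Automata

**Definition 3.4.** A *mixed automaton* $\mathcal X=(X,c,\Omega)$ consists of a measurable space $X$, a measurable priority map $\Omega$, and sets of choices $c(x)\subseteq\mathcal GEX$ with $0\in c(x)$. A state $x$ is an *exit* if $c(x)\subseteq\mathcal GZ$. The automaton is considered in one of three settings.

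- **(D)** $X$ is discrete, of any cardinality, and each choice is countably supported on $FX$.
- **(A)** $X$ is standard Borel, the graph of $c$ is analytic, and $(\Sigma,n)$ is tame.
- **(S)** $X$ is standard Borel and the graph of $c$ is $\mathbf\Sigma^1_2$.

We call $\mathcal X$ *Borel* if $X$ is standard Borel and the graph of $c$ is Borel.

**Definition 3.5.** An *automaton over $X$* is a probabilistic automaton $\mathcal Y$ with a measurable map $\pi\colon Y\to X$ and priorities $\Omega\circ\pi$. In (D) we require that $Y$ be discrete and each $e(y)$ be countably supported on $FY$. In (A) and (S) we require that $Y$ be standard Borel.

A state $y$ *obeys $c$* if $\mathcal GE\pi(e(y))\in c(\pi y)$. If all states do, $\mathcal Y$ is a *resolution* of $\mathcal X$. The *language* of $\mathcal X$ is
$$\operatorname{Lang}(\mathcal X)(x)=\operatorname{cl}\{L(\mathcal Y)(y)\mid\mathcal Y\text{ a resolution},\ \pi y=x\}.$$

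A resolution is a scheduler with arbitrary memory, which each node passes to its children. Randomized choice is modeled by closing $c(x)$ under mixtures. No convexity is assumed below.

A map $g$ from a measurable subset of $X$ to closed subsets of $\mathcal GZ$ is identified with its graph. All such maps are *admissible* in (D). In (A) we require the graph to be analytic, and in (S) to be $\mathbf\Sigma^1_2$.

**Definition 3.6.** For $g\subseteq X\times\mathcal GZ$ put
$$\Phi_c(g)(x)=\operatorname{cl}\{\theta\bullet\mathrm{pr}_2\mid B\subseteq g,\ \theta\in\mathcal GEB,\ \mathcal GE\,\mathrm{pr}_1(\theta)\in c(x)\}.$$
Here $B$ is countable in (D) and Borel otherwise. The *equational system of $\mathcal X$* is (1) for $\Phi_c$, over admissible maps ordered by inclusion.

Thus one step makes a choice from $c(x)$ and assigns to every successor $x'$ a measure from $g(x')$. Lem. 5.5 shows that $\Phi_c$ preserves admissibility under the hypotheses of §5.

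**Example 3.7.** Both kinds of automata in [22] are instances. For a countable probabilistic automaton take $c(x)=\{0,e(x)\}$. Then $\operatorname{Lang}(\mathcal X)(x)$ consists of the measures below its language at $x$.

For a nondeterministic automaton over $\Sigma$, let $c(x)$ consist of $0$ and the Dirac measures at the transitions of $x$. Then a tree $\tau$ is accepted from $x$ exactly when $\delta_\tau\in\operatorname{Lang}(\mathcal X)(x)$. Indeed, an accepting run is itself a resolution. Conversely, almost every run of a resolution that does not fail projects to a run of the automaton.

## 4 Coincidence with the Semantics by Runs: Probabilistic

### 4.1 One Priority at a Time

Let $H\subseteq Y$ be measurable and let $k\colon H\to\mathcal GZ$ be u.m. Write $\mathcal Y[k]$ for the automaton in which $e(y)$ is replaced by $k(y)$ for $y\in H$. Put
$$T_Hk=\Phi_e\bigl(L(\mathcal Y[k])\bigr)|_H.$$
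This operator plays one round: it leaves $H$, runs until each branch returns to $H$, and exits there according to $k$. The next three lemmas are proved in Appendix A.1.

**Lemma 4.1.** *We have $\Phi_e(L(\mathcal Y))=L(\mathcal Y)$ and $L(\mathcal Y[L(\mathcal Y)|_H])=L(\mathcal Y)$. The operator $T_H$ is monotone.*

**Lemma 4.2 (approximate coinduction).** *Let $y\in Y$. Suppose that, $P_y$-almost surely, every branch that meets $H$ infinitely often satisfies the parity condition. For u.m. $k\colon H\to\mathcal GZ$ put $\operatorname{err}(y')=d(k(y'),T_Hk(y'))$. Then*
$$d\bigl(L(\mathcal Y[k])(y),\,L(\mathcal Y)(y)\bigr)\le\mathbb E_y\sum_{w:\,y_w\in H}\operatorname{err}(y_w).$$

**Lemma 4.3 (countable induction).** *Put $k_0=0$, $k_{\alpha+1}=T_Hk_\alpha$, and $k_\alpha=\sup_{\beta<\alpha}k_\beta$ for countable limit ordinals $\alpha$. These kernels are u.m. and increasing. Let $y\in H$, and suppose that, $P_y$-almost surely, every branch that meets $H$ infinitely often violates the parity condition. Then $k_\alpha(y)=L(\mathcal Y)(y)$ for some $\alpha<\omega_1$.*

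**Theorem 4.4 (probabilistic coincidence).** *For every probabilistic automaton $\mathcal Y$, its equational system over u.m. kernels has a solution, and the solution is $L(\mathcal Y)$.*

*Proof.* We show by induction on $i$ that $S_i(g)=L(\mathcal Y[g])$ for all u.m. $g$ on $Y_{>i}$. For $i=0$ every state of $\mathcal Y[g]$ is an exit, and the claim is clear.

For the step, work in $\mathcal Y[g]$ with $H=Y_i$. By the induction hypothesis, the operator (2) is $T_H$. By Lem. 4.1, $\ell=L(\mathcal Y[g])|_H$ is a fixed point of $T_H$, and $S_{i-1}(\ell\sqcup g)=L(\mathcal Y[g])$. It remains to compare $\ell$ with an arbitrary fixed point $h$.

States of priority above $i$ are exits. So, almost surely, a branch that meets $H$ infinitely often satisfies the parity condition exactly when $i$ is even. If $i$ is even, Lem. 4.2 with $\operatorname{err}=0$ gives $h\le\ell$. If $i$ is odd, monotonicity gives $k_\alpha\le h$ for all $\alpha$, and Lem. 4.3 gives $\ell\le h$. ∎

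In terms of [22], the original Kleisli system is solvable and correct once the state space is given its σ-algebra of u.m. sets.

### 4.2 When Measurable Kernels Suffice

**Example 4.5.** Let $\sigma$ have arity $m\ge2$, and let $\tau$ be the tree with $\sigma$ at every node. Let $Q$ be the compact space of full $m$-ary trees labeled by $\{2,3\}$. Define an automaton $\mathcal Q$ on $Q$: the priority of $q$ is its root label, and $q$ moves with probability $1$ to $\sigma$ and its $m$ immediate subtrees. Then $L(\mathcal Q)=1_W\cdot\delta_\tau$, where $W$ consists of the trees with finitely many $3$'s on each branch.

The set $W$ is a standard example of a complete coanalytic set; cf. [17]. Given a tree $R\subseteq\mathbb N^*$, put the label $3$ at the root and at the nodes $1^{a_1}2\cdots1^{a_j}2$ with $(a_1,\dots,a_j)\in R$. Put $2$ elsewhere. The result is in $W$ exactly when $R$ is well-founded. By (K1), every coanalytic set is a Borel preimage of $W$, and $W\cap Q_3$ is not Borel.

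**Theorem 4.6.** *If $(\Sigma,n)$ is tame and $e$ is measurable, the equational system of $\mathcal Y$ over measurable kernels has the solution $L(\mathcal Y)$. If $(\Sigma,n)$ is not tame, the system of $\mathcal Q$ over measurable kernels has no solution.*

*Proof.* In the tame case, $L(\mathcal Y[g])$ is measurable for measurable $g$ by Lem. 3.2. So the extremal fixed points in the proof of Thm. 4.4 are measurable when the parameters are. They are then also extremal among measurable kernels.

Now consider $\mathcal Q$, where only $Q_2$ and $Q_3$ are nonempty. For measurable $g$ on $Q_3$, a run of $\mathcal Q[g]$ is almost surely accepting if it does not fail. Hence $S_2(g)=L(\mathcal Q[g])$ is measurable, and the third equation asks for a least measurable fixed point of $T_{Q_3}$. Suppose $k$ is one. By Thm. 4.4, $k(q)\ge\delta_\tau$ for $q\in W\cap Q_3$.

Let $q\in Q_3\setminus W$, and fix a branch of $q$ with infinitely many $3$'s. The subtrees of $q$ along this branch form a countable set. Let $D$ be the Borel set of trees that have a subtree in this set. Then $q\in D$.

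Call a non-root node *first* if it has label $3$ and no node strictly between it and the root does. A tree lies in $D$ exactly when its subtree at some first node does. For the forward implication, follow the fixed branch down to a further $3$, and take the first node on the path to it.

It follows that $1_{Q_3\setminus D}\cdot\delta_\tau$ is a measurable fixed point of $T_{Q_3}$, so $k(q)=0$. Thus $W\cap Q_3=\{q\mid k(q)\ne0\}$ is Borel, a contradiction. ∎

## 5 Coincidence with the Semantics by Runs: Mixed

In §5.1 and §5.2 we work in setting (D), in setting (A), or in setting (S) under (M).

### 5.1 Building Resolutions

The first two lemmas are proved in Appendices A.2 and A.3.

**Lemma 5.1 (transfer).** *Let $\mathcal Y$ be a resolution of $\mathcal X$, and let $k\colon Y\to\mathcal GZ$ be u.m. with $k(y)\in g(\pi y)$ for all $y$. Then $\Phi_e(k)(y)\in\Phi_c(g)(\pi y)$ for all $y$.*

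**Lemma 5.2 (selection).** *$\operatorname{Lang}(\mathcal X)$ is admissible. Moreover there is a resolution $\mathcal U$, with state space $U$, that has the following property. Let $D$ be a discrete space in (D) and a standard Borel space otherwise. Let $y\mapsto(x_y,\xi_y)$ be a u.m. map on $D$ with $\xi_y\in\operatorname{Lang}(\mathcal X)(x_y)$ for all $y$. Then for each $\varepsilon>0$ there is a u.m. map $s\colon D\to U$ with*
$$\pi(sy)=x_y\quad\text{and}\quad d\bigl(\xi_y,L(\mathcal U)(sy)\bigr)\le\varepsilon\qquad(y\in D).$$

The next lemma replaces exits by actual transitions, possibly infinitely often along a branch.

**Lemma 5.3 (replacing exits).** *Let $\mathcal Y$ be an automaton over $X$, and let $D\subseteq Y$ be a measurable set of exits such that all states outside $D$ obey $c$. Suppose that for each $\varepsilon>0$ there is a u.m. map $s_\varepsilon\colon D\to Y\setminus D$ with*
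$$\pi(s_\varepsilon y)=\pi y\quad\text{and}\quad d\bigl(e(y),L(\mathcal Y)(s_\varepsilon y)\bigr)\le\varepsilon.$$
*Suppose also that one of the following holds.*

1. *All $s_\varepsilon$ take values in one measurable subset of $Y\setminus D$ that is closed under transitions.*
2. *All states of $D$ have the same even priority $i$, and all states of $\mathcal X$ with priority above $i$ are exits.*

*Then $L(\mathcal Y)(y)\in\operatorname{Lang}(\mathcal X)(\pi y)$ for all $y\in Y$.*

*Proof.* Fix $\varepsilon>0$, and choose $\varepsilon_w>0$ for $w\in\mathbb N^*$ with $\sum_w\varepsilon_w\le\varepsilon$. Define $\mathcal Y'$ on $Y\times\mathbb N^*$ as follows. The state $(y,w)$ lies over $\pi y$. It draws from $e(y)$ if $y\notin D$, and from $e(s_{\varepsilon_w}y)$ if $y\in D$. It tags its $j$-th successor with $wj$. All states of $\mathcal Y'$ obey $c$, so $\mathcal Y'$ is a resolution.

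Put $H=D\times\mathbb N^*$ and $k(y,w)=e(y)$ on $H$. The automaton $\mathcal Y'[k]$ is $\mathcal Y$ with tags, so $L(\mathcal Y'[k])(y,w)=L(\mathcal Y)(y)$. By Lem. 4.1,
$$T_Hk(y,w)=e(s_{\varepsilon_w}y)\bullet L(\mathcal Y)=L(\mathcal Y)(s_{\varepsilon_w}y).$$
Hence $\operatorname{err}(y,w)\le\varepsilon_w$.

In case 1, almost surely no branch of $\mathcal Y'$ meets $H$ twice. In case 2, almost surely every branch that meets $H$ infinitely often has largest priority $i$. So Lem. 4.2 applies. In a run from $(y,\langle\rangle)$ the node $w$ has tag $w$, and therefore
$$d\bigl(L(\mathcal Y)(y),L(\mathcal Y')(y,\langle\rangle)\bigr)\le\sum_w\varepsilon_w\le\varepsilon.$$
Since $\varepsilon$ is arbitrary and $\operatorname{Lang}(\mathcal X)(\pi y)$ is closed, the claim follows. ∎

**Corollary 5.4.** *Let $\mathcal Y$ be an automaton over $X$, and let $D$ be a measurable set of exits with $e(y)\in\operatorname{Lang}(\mathcal X)(\pi y)$ for $y\in D$. If all other states obey $c$, then $L(\mathcal Y)(y)\in\operatorname{Lang}(\mathcal X)(\pi y)$ for all $y$.*

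*Proof.* Apply case 1 of Lem. 5.3 to the disjoint union $\mathcal Y+\mathcal U$, with $s_\varepsilon\colon D\to U$ given by Lem. 5.2. ∎

### 5.2 The Language Solves the Equational System

Let $H\subseteq X$ be measurable and let $h$ be admissible on $H$. Write $\mathcal X[h]$ for the automaton in which $c(x)$ is replaced by $h(x)$ for $x\in H$. Since $h(x)$ is closed, $\operatorname{Lang}(\mathcal X[h])|_H=h$. Put
$$\mathbf T_Hh=\Phi_c\bigl(\operatorname{Lang}(\mathcal X[h])\bigr)|_H.$$

We also use an automaton $\mathcal X^h$ on $X+X^\circ$, where $X^\circ$ is a copy of $X$. On $X$ it is $\mathcal X[h]$. The copy $x^\circ$ has priority $\Omega(x)$ and the choices $c(x)$, which lead into $X$. Both new automata belong to the same setting as $\mathcal X$.

**Lemma 5.5.**

1. $\Phi_c(\operatorname{Lang}(\mathcal X))=\operatorname{Lang}(\mathcal X)$.
2. $\operatorname{Lang}(\mathcal X[\ell])=\operatorname{Lang}(\mathcal X)$ *for* $\ell=\operatorname{Lang}(\mathcal X)|_H$.
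3. $\operatorname{Lang}(\mathcal X^h)(x^\circ)=\Phi_c(\operatorname{Lang}(\mathcal X[h]))(x)$. *In particular $\Phi_c$ preserves admissibility.*

*Proof.* (1) For a resolution $\mathcal Y$, Lem. 4.1 and 5.1 give
$$L(\mathcal Y)(y)=\Phi_e(L(\mathcal Y))(y)\in\Phi_c(\operatorname{Lang}(\mathcal X))(\pi y).$$
Taking closures proves "$\supseteq$".

Conversely, let $B\subseteq\operatorname{Lang}(\mathcal X)$ and $\theta\in\mathcal GEB$ be as in Def. 3.6 for the state $x$. Form an automaton on $\{y_0\}+B$. The state $y_0$ lies over $x$ and draws from $\theta$. A state $(x',\xi)\in B$ lies over $x'$ and exits with $\xi$. The language at $y_0$ is $\theta\bullet\mathrm{pr}_2$, and it belongs to $\operatorname{Lang}(\mathcal X)(x)$ by Cor. 5.4.

(2) If $\mathcal Y$ resolves $\mathcal X$, then $\mathcal Y[L(\mathcal Y)|_{\pi^{-1}H}]$ resolves $\mathcal X[\ell]$. It has the same language by Lem. 4.1. Conversely, Cor. 5.4 applies to every resolution of $\mathcal X[\ell]$, with $D=\pi^{-1}H$.

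(3) All transitions of $\mathcal X^h$ lead into $X$. Its resolutions therefore restrict to resolutions of $\mathcal X[h]$, and $\operatorname{Lang}(\mathcal X^h)|_X=\operatorname{Lang}(\mathcal X[h])$. Now apply (1) to $\mathcal X^h$. For the last claim take $H=X$ and use Lem. 5.2. ∎

**Lemma 5.6.** *Suppose all states of priority above $i$ are exits. Let $H=X_i$, and let $h$ be admissible on $H$.*

1. *If $i$ is even and $h\subseteq\mathbf T_Hh$, then $h\subseteq\operatorname{Lang}(\mathcal X)|_H$.*
2. *If $i$ is odd and $\mathbf T_Hh\subseteq h$, then $\operatorname{Lang}(\mathcal X)|_H\subseteq h$.*

*Proof.* (1) Let $\mathcal U$ be the resolution of $\mathcal X^h$ from Lem. 5.2, with projection $\pi_0\colon U\to X+X^\circ$. Regard it as an automaton over $X$, with the projection $\pi$ obtained by identifying $x^\circ$ with $x$. Put $D=\pi_0^{-1}H$, where $H$ lies in the first summand.

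States outside $D$ obey $c$. Each $y\in D$ is an exit, and by Lem. 5.5(3)
$$e(y)\in h(\pi y)\subseteq\mathbf T_Hh(\pi y)=\operatorname{Lang}(\mathcal X^h)\bigl((\pi y)^\circ\bigr).$$
Lem. 5.2 thus gives maps $s_\varepsilon\colon D\to\pi_0^{-1}X^\circ$ as required in Lem. 5.3. Case 2 of that lemma yields $L(\mathcal U)(y)\in\operatorname{Lang}(\mathcal X)(\pi y)$ for all $y$.

For $x\in H$, the set $h(x)=\operatorname{Lang}(\mathcal X^h)(x)$ is the closure of the measures $L(\mathcal U)(y)$ with $\pi_0y=x$, again by Lem. 5.2. Hence $h(x)\subseteq\operatorname{Lang}(\mathcal X)(x)$.

(2) Let $\mathcal Y$ be a resolution, and let $k_\alpha$ be the kernels of Lem. 4.3 for the set $\pi^{-1}H$. We show by induction that $k_\alpha(y)\in h(\pi y)$ for all $y\in\pi^{-1}H$. The zero and limit cases hold because the values of $h$ are closed.

If the claim holds for $\alpha$, then $\mathcal Y[k_\alpha]$ resolves $\mathcal X[h]$. So $L(\mathcal Y[k_\alpha])(y')\in\operatorname{Lang}(\mathcal X[h])(\pi y')$ for all $y'\in Y$. Lem. 5.1 then gives $k_{\alpha+1}(y)\in\mathbf T_Hh(\pi y)\subseteq h(\pi y)$.

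Since $i$ is odd, Lem. 4.3 gives $L(\mathcal Y)(y)\in h(\pi y)$. Now take closures. ∎

**Theorem 5.7 (mixed coincidence).** *Let $\mathcal X$ be a mixed automaton in setting (D), in setting (A), or in setting (S) under (M). Then its equational system has a solution, and the solution is $\operatorname{Lang}(\mathcal X)$.*

*Proof.* We show by induction that $S_i(g)=\operatorname{Lang}(\mathcal X[g])$ for all admissible $g$ on $X_{>i}$. For $i=0$ both sides are $g$.

For the step, work in $\mathcal X[g]$ with $H=X_i$. By the induction hypothesis, the operator (2) is $\mathbf T_H$. The map $\ell=\operatorname{Lang}(\mathcal X[g])|_H$ is admissible by Lem. 5.2. By Lem. 5.5 it is a fixed point of $\mathbf T_H$, and $S_{i-1}(\ell\sqcup g)=\operatorname{Lang}(\mathcal X[g])$. By Lem. 5.6 it is the greatest fixed point for even $i$ and the least for odd $i$. ∎

### 5.3 The Measurability Hypothesis Is Necessary

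Def. 3.5 and 3.6 make sense without (M). Condition 3 below does not mention admissibility, so no other choice of posets for the variables can avoid the hypothesis.

**Theorem 5.8.** *Fix $(\Sigma,n)$ that is not tame. The following are equivalent in ZFC.*

1. *Every $\mathbf\Delta^1_2$ subset of $[0,1]$ is Lebesgue measurable.*
2. *For every Borel mixed automaton $\mathcal X$, taken in setting (S), the equational system has the solution $\operatorname{Lang}(\mathcal X)$.*
3. *For every such $\mathcal X$, the map $\operatorname{Lang}(\mathcal X)$ is a fixed point of $\Phi_c$.*

*In particular, if ZFC is consistent, it neither proves nor refutes 2.*

*Proof.* Thm. 5.7 gives 1⇒2, and 2⇒3 is immediate. Assume 3, and let $A\subseteq[0,1]$ be $\mathbf\Delta^1_2$. Put $I=[0,1]\times\{0,1\}\times\mathcal N$. There is a coanalytic set $C\subseteq I$ such that
$$\exists v\ (r,b,v)\in C\iff b=1_A(r).$$
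With the notation of Example 4.5, choose a Borel map $f\colon I\to Q$ with $f^{-1}W=C$. Let $q_\top\in W$ be the tree labeled $2$ everywhere.

Take $X=\{x_0\}+[0,1]+I+Q$, with priority $2$ outside $Q$. Write $[x]$ for $(\sigma,x,q_\top,\dots,q_\top)\in FX$. Apart from $0$, the choices are:

- at $x_0$, the law of $[r]$ for uniformly distributed $r\in[0,1]$;
- at $r$, all Dirac measures at $[(r,b,v)]$, for $b\in\{0,1\}$ and $v\in\mathcal N$;
- at $t\in I$, the Dirac measure at $[f(t)]$;
- at $q\in Q$, the transition of $\mathcal Q$.

The graph of $c$ is a finite union of injective Borel images of standard Borel spaces, so this automaton is Borel.

For each $r$ there is a choice with $(r,b,v)\in C$, so $\delta_\tau\in\operatorname{Lang}(\mathcal X)(r)$. The same holds at $q_\top$. Using $B=([0,1]\cup\{q_\top\})\times\{\delta_\tau\}$ in Def. 3.6, we obtain $\delta_\tau\in\Phi_c(\operatorname{Lang}(\mathcal X))(x_0)$. By 3, $\delta_\tau\in\operatorname{Lang}(\mathcal X)(x_0)$.

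So for each $\varepsilon>0$ some resolution accepts from a state over $x_0$ with probability at least $1-\varepsilon$. Let $\gamma$ be the law of the projected state $t\in I$ at the leftmost node of depth $2$, on the event that this node exists. The first marginal of $\gamma$ is at most Lebesgue measure $\lambda$. Acceptance almost surely implies $f(t)\in W$, so $\gamma(C)\ge1-\varepsilon$.

By (K1), there is a compact $K\subseteq C$ with $\gamma(K)\ge1-2\varepsilon$. Project the parts of $K$ with $b=1$ and $b=0$ to $[0,1]$. This gives compact sets $K_1\subseteq A$ and $K_0\subseteq[0,1]\setminus A$ with $\lambda(K_0)+\lambda(K_1)\ge1-2\varepsilon$. As $\varepsilon$ is arbitrary, $A$ is measurable. ∎

## A Omitted Proofs

### A.1 Proofs of Lem. 4.1–4.3

In a run, an *$H$-node* is a node whose state is in $H$. Let $H_j$ be the set of $H$-nodes with exactly $j$ proper ancestors that are $H$-nodes. To *cut* the run at $H_j$ is to erase the draws at these nodes and everything below them. Let $A_j$ be the event that the cut run has no failure and that its infinite branches satisfy the parity condition. This event is u.m., for the same reason as $\mathrm{Acc}$.

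Given the cut run, the subruns at the nodes $w\in H_j$ are independent with laws $P_{y_w}$. Indeed, growing the cut run first and then attaching independent runs gives the correct law on any finite number of levels. Moreover, a run is accepting exactly when $A_j$ holds and all these subruns are accepting. The same statements hold for the cut at the children of the root.

For u.m. $k\colon H\to\mathcal GZ$, define $M_jk(y)\in\mathcal GZ$ as follows. Draw a run from $y$ cut at $H_j$. At each $w\in H_j$, draw a tree independently from $k(y_w)$, failing with the missing probability. Take the law of the resulting tree, restricted to the event that $A_j$ holds and no draw fails. The conditional independence above gives
$$M_0k=L(\mathcal Y[k]),\qquad (M_1k)|_H=T_Hk,\qquad M_{j+1}k=M_j(T_Hk).\tag{3}$$

We also have
$$d\bigl(M_jk(y),M_jk'(y)\bigr)\le\mathbb E_y\sum_{w\in H_j}d\bigl(k(y_w),k'(y_w)\bigr).\tag{4}$$
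To see this, fix the cut run. Draws from two measures $\xi,\xi'$ can be coupled so that, except with probability $d(\xi,\xi')$, the first draw fails or equals the second: put $\xi\wedge\xi'$ on the diagonal. Use this coupling independently at the countably many nodes of $H_j$ and apply the union bound. Integrating the resulting inequality over cut runs gives (4).

**Proof of Lem. 4.1.** Cutting at the children of the root gives the first identity. Cutting at $H_0$ gives the second. Monotonicity follows from (3) and (4). ∎

**Proof of Lem. 4.2.** Let $\varepsilon$ be the right-hand side of the claimed inequality. The sets $H_j$ are disjoint, so (3), (4) and the triangle inequality give
$$d\bigl(M_0k(y),M_jk(y)\bigr)\le\varepsilon\qquad\text{for all }j.$$

Let $B\subseteq Z$ be a Borel set determined by the labels at depth below $m$. Let $O_B$ be the event that no node at depth below $m$ fails and that the labels produced at those depths satisfy $B$. Nodes in $H_j$ have depth at least $j$. So for $j\ge m$,
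$$M_0k(y)(B)-\varepsilon\le M_jk(y)(B)\le P_y(A_j\cap O_B).$$

The events $A_j$ decrease. Their intersection says that nothing fails and that every infinite branch with finitely many $H$-nodes satisfies the parity condition. By hypothesis it equals $\mathrm{Acc}$ almost surely. Letting $j\to\infty$ gives $M_0k(y)(B)-\varepsilon\le L(\mathcal Y)(y)(B)$. The sets $B$ form a generating algebra, so the lemma follows. ∎

**Proof of Lem. 4.3.** Define sets $C_\alpha$ of runs whose root is an $H$-node. Put $C_0=\emptyset$ and take unions at limits. A run is in $C_{\alpha+1}$ if $A_1$ holds and all its subruns at $H_1$ are in $C_\alpha$.

By induction on $\alpha<\omega_1$, these sets are u.m., increasing, and contained in $\mathrm{Acc}$. Conditional independence and monotone convergence give
$$k_\alpha(y)(B)=P_y(C_\alpha\cap\operatorname{out}^{-1}B).$$
So the kernels $k_\alpha$ are u.m. and increasing.

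Let $N_{w,\alpha}$ be the event that $w$ is an $H$-node whose subrun lies in $C_{\alpha+1}\setminus C_\alpha$. For fixed $w$ these events are disjoint, so only countably many have positive $P_y$-probability. There are countably many positions $w$. Hence there is $\alpha<\omega_1$ for which $N=\bigcup_wN_{w,\alpha}$ is null.

By hypothesis, almost every accepting run has no branch with infinitely many $H$-nodes. Take such a run outside $N$. Its $H$-nodes are well-founded under the descendant relation, and we show by induction that the subrun at each of them is in $C_\alpha$. If this holds at all $H$-nodes strictly below $w$, then the subrun at $w$, being accepting, is in $C_{\alpha+1}$. As the run is outside $N$, that subrun is in $C_\alpha$.

Applying this at the root gives $P_y(\mathrm{Acc}\setminus C_\alpha)=0$, as required. ∎

### A.2 Proof of Lem. 5.1

Put $\varphi=\langle\pi,k\rangle\colon Y\to X\times\mathcal GZ$ and $\theta=\mathcal GE\varphi(e(y))$. Then $\theta$ projects to an element of $c(\pi y)$, and $\theta\bullet\mathrm{pr}_2=\Phi_e(k)(y)$. It remains to find a suitable $B\subseteq g$ with $\theta\in\mathcal GEB$.

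In (D), take the image under $\varphi$ of the countably many possible successors of $y$.

Otherwise fix Polish topologies. Let $\gamma_j$ be the law under $e(y)$ of the $j$-th successor, on the event that it exists, and put $\gamma=\sum_j2^{-j}\gamma_j$. By Lusin's theorem, there are countably many compact sets that cover $\gamma$-almost all of $Y$ and on each of which $\varphi$ is continuous. The union $B$ of their images is a Borel subset of $g$, and $\theta\in\mathcal GEB$. ∎

### A.3 Proof of Lem. 5.2

In (D), admissibility is automatic. For each $(x,\xi)\in\operatorname{Lang}(\mathcal X)$ and $j\ge1$, choose a resolution with a state $y$ over $x$ such that $d(\xi,L(\mathcal Y)(y))\le1/j$. Let $\mathcal U$ be their disjoint union. Every map on a discrete space is measurable, so the claim follows.

For the other settings, let $\Gamma$ denote the Borel sets in (A) and the coanalytic sets in (S). Admissible graphs are projections of $\Gamma$-sets.

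*Step 1: selection along u.m. maps.* Let $D,S,S'$ be standard Borel spaces and let $R\subseteq S\times S'$ be in $\Gamma$. Let $a\colon D\to S$ be u.m. with values in the domain of $R$. We claim that there is a u.m. map $b\colon D\to S'$ with $(ay,by)\in R$ for all $y$.

Take the function $f$ given by (K3) and put $b=f\circ a$. In (A) this is a composite of u.m. maps. In (S), fix a finite measure on $D$, and a Borel set $D_0$ of full measure on which $a$ is Borel. For Borel $B\subseteq S'$, the set
$$D_0\cap b^{-1}B=\{y\in D_0\mid\exists s'\in B\ \ (ay,s')\in f\}$$
is $\mathbf\Sigma^1_2$. So is its complement in $D_0$, by the same formula for $S'\setminus B$. The set is therefore $\mathbf\Delta^1_2$, and it is measurable by (M). This is the only use of (M).

*Step 2: a space of all schedulers.* Write the graph of $c$ as the projection of a $\Gamma$-set $C\subseteq X\times\mathcal GEX\times\mathcal N$. The functor $S\mapsto X\times\mathcal N\times\mathcal GES$ on measurable spaces has a final coalgebra whose carrier $U$ is standard Borel [18]; see also [6, 16]. Indeed, its final $\omega^{\mathrm{op}}$-sequence consists of standard Borel spaces, and the functor preserves the limit by Kolmogorov's extension theorem. Write the structure map as $u\mapsto(\pi u,v(u),e_*(u))$.

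Call $u$ *good* if $(\pi u,\mathcal GE\pi(e_*(u)),v(u))\in C$. The good states form a $\Gamma$-set. Put $e_U(u)=e_*(u)$ for good $u$, and $e_U(u)=0$ otherwise. This map is u.m. by (K1), and it defines a resolution $\mathcal U$ of $\mathcal X$.

Let $\mathcal Y$ be any resolution, with projection $\pi_Y$. Step 1 gives a u.m. map $v_Y\colon Y\to\mathcal N$ with
$$\bigl(\pi_Yy,\ \mathcal GE\pi_Y(e(y)),\ v_Y(y)\bigr)\in C\qquad\text{for all }y.$$
Give $Y$ its σ-algebra of u.m. sets. Then $\langle\pi_Y,v_Y,e\rangle$ is a coalgebra, so it has a homomorphism $\beta$ to $U$. We have $\pi\beta=\pi_Y$, $v\beta=v_Y$ and $e_*\beta=\mathcal GE\beta\circ e$. Hence every $\beta y$ is good, and $\beta$ is a priority-preserving homomorphism from $\mathcal Y$ to $\mathcal U$. It preserves languages, so
$$\operatorname{Lang}(\mathcal X)(x)=\operatorname{cl}\{L(\mathcal U)(u)\mid\pi u=x\}.\tag{5}$$

*Step 3: definability.* Let $P^*_u$ be the run law for the Borel kernel $e_*$. It depends on $u$ in a Borel way. For Borel $B\subseteq Z$,
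$$L(\mathcal U)(u)(B)=P^*_u\bigl(\{\text{all states are good}\}\cap\mathrm{Acc}\cap\operatorname{out}^{-1}B\bigr).$$
This event is in $\Gamma$; in setting (A) we use Lem. 3.2.

Fix a countable algebra $\mathcal B$ generating the Borel sets of $Z$. By (K2), the relation
$$R_\varepsilon=\bigl\{((x,\xi),u)\bigm|\pi u=x\ \text{ and }\ L(\mathcal U)(u)(B)\ge\xi(B)-\varepsilon\text{ for all }B\in\mathcal B\bigr\}$$
is in $\Gamma$. Its second condition says that $d(\xi,L(\mathcal U)(u))\le\varepsilon$.

By (5), the graph of $\operatorname{Lang}(\mathcal X)$ is the intersection of the domains of the relations $R_{1/j}$. It is therefore admissible. Finally, Step 1 applied to $R_\varepsilon$ and the map $y\mapsto(x_y,\xi_y)$ gives the required $s$. ∎
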